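\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title[Green's functions and sharp point-wise inequalities]
{Green's functions and sharp point-wise interpolation inequalities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ilyin and Zelik that expresses, in terms of a Green's function, the largest value at a point of a function with two prescribed Sobolev norms. After multiplication by a suitable factor, the equation for the spectral parameter becomes a series whose terms are all monotone. The theorem then follows from the intermediate value theorem and the Cauchy--Schwarz inequality. The variational formula for the maximum, the sharp multiplicative constant and the criterion for the existence of extremals are also obtained, with no differentiation in the parameter. At a common zero of the first eigenfunctions the original statement needs a correction, and we solve the problem completely there too.
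\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we are concerned with the point-wise inequality
\begin{equation}\label{mult}
|u(\xi)|^2\le K\|u\|_B^{2\theta}\|u\|_A^{2(1-\theta)},
\qquad \theta=\frac{2m-n}{2(m-l)},
\end{equation}
on a compact manifold $\M$ of dimension $n$. Here $\|u\|_A^2=(Au,u)$ and $\|u\|_B^2=(Bu,u)$, where $A$ and $B$ are elliptic operators of orders $2m$ and $2l$, and $l<n/2<m$. More precise information is carried by the function
\begin{equation}\label{max}
\V(\xi,D)=\sup\bigl\{|u(\xi)|^2:\ \|u\|_B^2=1,\ \|u\|_A^2=D\bigr\},
\qquad D\ge\lambda_0,
\end{equation}
where $\lambda_0$ is the least value of $\|u\|_A^2/\|u\|_B^2$.

The use of the Cauchy--Schwarz inequality with a free parameter in such problems goes back to Hardy's proof \cite{Hardy} of Carlson's inequality. The best constant on the line is due to Taikov \cite{Taikov}, and periodic functions and spheres were treated by Ilyin \cite{I98}. Bartuccelli, Deane and Zelik \cite{BDZ} studied \eqref{max} on tori and used it to find correction terms in \eqref{mult}.

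The general result belongs to Ilyin and Zelik \cite{IZ}. Let $G_\lambda$ be the Green's function of $A+\lambda B$ with pole at $\xi$. Their main theorem \cite[Theorem 2.3]{IZ} says that the extremal in \eqref{max} is $G_\lambda/\|G_\lambda\|_B$, where $\lambda$ is the only root of
\begin{equation}\label{root}
\DD(\lambda):=\frac{\|G_\lambda\|_A^2}{\|G_\lambda\|_B^2}=D .
\end{equation}
Its two companions \cite[Theorems 2.5 and 2.8]{IZ} are the formulas
\[
K(\xi)=\frac{\sup_{\lambda>0}\lambda^\theta G_\lambda(\xi)}{\theta^\theta(1-\theta)^{1-\theta}},
\qquad
\V(\xi,D)=\inf_{\lambda>-\lambda_0}(\lambda+D)G_\lambda(\xi),
\]
where $K(\xi)$ is the best constant in \eqref{mult}.

The work in the main theorem lies in solving \eqref{root}. In \cite{IZ} the derivative $\DD'$ is computed and shown to be positive by an operator inequality and elliptic regularity. The limit of $\DD$ at $-\lambda_0$ is found by a spectral splitting, and the limit at infinity by a weak compactness argument. Each companion needs a further differentiation, and the sharpness of $K(\xi)$ is checked in three separate cases.

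Direct proofs for the circle were given by Ilyin, Laptev, Loss and Zelik \cite[\S2 and Remark 3.1]{ILLZ}. They write $\DD'$ as a double series and symmetrize it, and they obtain the sharpness of $K$ from critical points of truncated series. For the Carlson--Landau inequalities, Lauren\c cot \cite{Lau} starts from an identity with a remainder, and again proves sharpness by differentiating in the parameter.

In the first part of the paper we replace the analysis of $\DD$ by one observation. In a basis of eigenfunctions $e_j$ with eigenvalues $\mu_j$, equation \eqref{root} reads
\begin{equation}\label{secular}
\sum_j e_j(\xi)^2(\mu_j-D)\Bigl(\frac{\lambda+D}{\lambda+\mu_j}\Bigr)^2=0 .
\end{equation}
Thanks to the factor $(\lambda+D)^2$, \emph{every term is a non-decreasing function of $\lambda$}, whatever its sign. This gives at once the existence and uniqueness of the root, the monotonicity of $\DD$, and both of its limits. The main theorem and the variational formula then take a few lines (Theorem~\ref{T:main}). The formula for $K(\xi)$ and the description of all extremals come from maximizing one quotient in two orders (Theorem~\ref{T:K}).

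These devices have precedents. Eigenfunction expansions are used in \cite{BDZ,ILLZ}. Equation \eqref{secular} is an infinite-dimensional instance of the monotone secular equation of quadratic programming with one constraint; see Mor\'e \cite{More} and Remark~\ref{R:dual}. Babenko, Babenko, Kriachko and Skorokhodov \cite{BBKS} use term-wise monotonicity of a related series in Stechkin's problem. They also derive sharp multiplicative inequalities from quadratic ones, and we claim no novelty for that principle.

One qualification to \cite[Theorem 2.3]{IZ} is necessary. It is stated for every $\xi$, but the computation of $\DD(-\lambda_0+0)$ in \cite[Lemma 2.2]{IZ} divides by a quantity that is zero when all the first eigenfunctions vanish at $\xi$. At such a point the statement is false for $D$ close to $\lambda_0$. Theorem~\ref{T:exc} gives the correct answer there, so that every pair $(\xi,D)$ is covered. The two companion formulas hold at all points. In the second part we give two examples of this situation and explain why it does not affect the applications in \cite{IZ}.

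All functions are real-valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2$. Results of \cite{IZ} are numbered as in the arXiv version; none of them is used in the proofs.

\section{Part I. General theory}

\subsection{Assumptions and preliminaries}

The setting is that of \cite{IZ}. Let $\M$ be a closed Riemannian manifold of dimension $n$. Let $A$ and $B$ be non-negative self-adjoint elliptic operators with smooth coefficients, of orders $2m$ and $2l$, such that
\[
l<n/2<m,\qquad \ker B\subset\ker A,\qquad B(\ker A)\subset\ker A .
\]
The space $\ker A$ has finite dimension and consists of smooth functions. We write $\bar H^s$ for the elements of $H^s(\M)$ orthogonal to it. By standard elliptic theory, $(u,v)_A=(Au,v)$ and $(u,v)_B=(Bu,v)$ are scalar products on $\bar H^m$ and $\bar H^l$, respectively, and the corresponding norms are equivalent to the Sobolev norms. In \eqref{mult} and \eqref{max} the function $u$ runs over $\bar H^m$.

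The embedding $\bar H^m\subset\bar H^l$ is dense and compact. The spectral theorem therefore provides an orthogonal basis $\{e_j\}$ of $\bar H^m$ with
\[
Ae_j=\mu_jBe_j,\qquad \|e_j\|_B=1,\qquad
0<\lambda_0=\mu_1\le\mu_2\le\dots\to\infty .
\]
Fix $\xi\in\M$ and put $c_j=e_j(\xi)$. For $u=\sum u_je_j\in\bar H^m$ we have
\begin{equation}\label{coord}
\|u\|_B^2=\sum u_j^2,\qquad \|u\|_A^2=\sum\mu_ju_j^2,\qquad u(\xi)=\sum c_ju_j .
\end{equation}
Moreover,
\begin{equation}\label{sums}
\sum c_j^2/\mu_j<\infty,\qquad \sum c_j^2=\infty .
\end{equation}
Indeed, these sums are the squared norms of the functional $u\mapsto u(\xi)$ with respect to $\|\cdot\|_A$ and $\|\cdot\|_B$. The first is finite because $H^m\subset C(\M)$. For the second, take a smooth bump $v(x/\varepsilon)$ with $v(0)=1$, in coordinates centred at $\xi$. It tends to zero in $L_2$ and, since $l<n/2$, in $H^l$. After subtracting its projection onto $\ker A$, which tends to zero in $C^\infty$, we have $u_\varepsilon\in\bar H^m$ with $u_\varepsilon(\xi)\to1$ and $\|u_\varepsilon\|_B\to0$.

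It is classical that \eqref{mult} holds with some finite constant. To see this, let $v$ be the product of $u$ and a cut-off function equal to $1$ near $\xi$. Splitting the Fourier integral of $v$ at frequency $R\ge1$ gives
\[
|v(\xi)|\le C\bigl(R^{n/2-l}\|v\|_{H^l}+R^{n/2-m}\|v\|_{H^m}\bigr),
\]
and one takes $R^{m-l}=\|v\|_{H^m}/\|v\|_{H^l}$.

Let $E$ be the span of the $e_j$ with $\mu_j=\lambda_0$. We call $\xi$ \emph{regular} if some function in $E$ is non-zero at $\xi$, and \emph{exceptional} otherwise.

\subsection{The Green's function and the spectral parameter}

For $\lambda>-\lambda_0$ the Green's function $G_\lambda=G_\lambda(\cdot,\xi)\in\bar H^m$ is defined by
\begin{equation}\label{green}
(G_\lambda,v)_A+\lambda(G_\lambda,v)_B=v(\xi),\qquad v\in\bar H^m .
\end{equation}
Taking $v=e_j$, we find
\begin{equation}\label{series}
G_\lambda=\sum\frac{c_je_j}{\lambda+\mu_j},\qquad
f(\lambda):=G_\lambda(\xi)=\sum\frac{c_j^2}{\lambda+\mu_j}.
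\end{equation}
The first lemma is the usual starting point, as in \cite{Hardy,IZ}.

\begin{lemma}\label{L:CS}
For $\lambda>-\lambda_0$ and $u\in\bar H^m$,
\begin{equation}\label{CS}
|u(\xi)|^2\le f(\lambda)\bigl(\|u\|_A^2+\lambda\|u\|_B^2\bigr),
\end{equation}
with equality exactly for the multiples of $G_\lambda$.
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality to $G_\lambda$ and $u$ in the scalar product on the left of \eqref{green}.
\end{proof}

\begin{lemma}\label{L:key}
If $\xi$ is regular, then the function $\DD$ in \eqref{root} is an increasing bijection of $(-\lambda_0,\infty)$ onto $(\lambda_0,\infty)$.
\end{lemma}

\begin{proof}
Fix $D>\lambda_0$. By \eqref{coord} and \eqref{series}, the difference $\DD(\lambda)-D$ has the same sign as
\[
\Phi_D(\lambda):=(\lambda+D)^2\bigl(\|G_\lambda\|_A^2-D\|G_\lambda\|_B^2\bigr)
=\sum c_j^2(\mu_j-D)\Bigl(\frac{\lambda+D}{\lambda+\mu_j}\Bigr)^2 .
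\]
By \eqref{sums} the series converges locally uniformly, so $\Phi_D$ is continuous. The positive fraction
\[
\frac{\lambda+D}{\lambda+\mu_j}=1-\frac{\mu_j-D}{\lambda+\mu_j}
\]
increases with $\lambda$ if $\mu_j>D$ and decreases if $\mu_j<D$. Hence every non-zero term of the series is strictly increasing.

As $\lambda\downarrow-\lambda_0$, a term with $\mu_j=\lambda_0$ and $c_j\ne0$ tends to $-\infty$, and therefore so does $\Phi_D$. As $\lambda\to\infty$, monotone convergence and \eqref{sums} give $\Phi_D\to\sum c_j^2(\mu_j-D)=+\infty$. Thus $\DD(\lambda)-D$ vanishes at exactly one point, and is negative to the left of it and positive to the right.

Finally, $\DD>\lambda_0$ everywhere, because $G_\lambda\notin E$ by \eqref{sums}. So we may take for $D$ any value of $\DD$, and this shows that $\DD$ is strictly increasing.
\end{proof}

We denote the inverse function by $\lambda(D)$.

\subsection{Main result}

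The following statement contains Theorem 2.3 of \cite{IZ}, together with the variational formula.

\begin{theorem}\label{T:main}
Let $\xi$ be regular and $D>\lambda_0$. The supremum in \eqref{max} is attained exactly at the two functions
\begin{equation}\label{extr}
\pm\, G_{\lambda(D)}/\|G_{\lambda(D)}\|_B ,
\end{equation}
and
\begin{equation}\label{value}
\V(\xi,D)=\frac{f(\lambda(D))^2}{\|G_{\lambda(D)}\|_B^2}
=\inf_{\lambda>-\lambda_0}(\lambda+D)f(\lambda).
\end{equation}
The same holds for $D=\lambda_0$, with the quotients in \eqref{extr} and \eqref{value} understood as limits as $\lambda\downarrow-\lambda_0$.
\end{theorem}

\begin{proof}
Call $u$ admissible if $\|u\|_B^2=1$ and $\|u\|_A^2=D$. By Lemma~\ref{L:CS}, for every admissible $u$ and every $\lambda>-\lambda_0$,
\begin{equation}\label{upper}
|u(\xi)|^2\le(\lambda+D)f(\lambda),
\end{equation}
with equality exactly when $u=\pm G_\lambda/\|G_\lambda\|_B$. If $D>\lambda_0$, these two functions are admissible for $\lambda=\lambda(D)$ by Lemma~\ref{L:key}. This proves \eqref{extr} and \eqref{value}.

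If $D=\lambda_0$, the admissible functions form the unit sphere of $E$. On $E$ we have $u(\xi)=(P,u)_B$, where $P=\sum_{\mu_j=\lambda_0}c_je_j\ne0$. So the maximum equals $\|P\|_B^2=P(\xi)$ and is attained only at $\pm P/\|P\|_B$. By \eqref{series}, $(\lambda+\lambda_0)G_\lambda\to P$ in $\bar H^m$ as $\lambda\downarrow-\lambda_0$. Together with \eqref{upper}, this gives \eqref{extr} and \eqref{value} in the limit.
\end{proof}

Next we prove Theorem 2.5 of \cite{IZ}. Only Lemma~\ref{L:CS} is needed, so $\xi$ is arbitrary.

\begin{theorem}\label{T:K}
For every $\xi\in\M$ the best constant in \eqref{mult} is
\begin{equation}\label{K}
K(\xi)=S\sup_{\lambda>0}\lambda^\theta f(\lambda)<\infty,
\qquad S=\frac1{\theta^{\theta}(1-\theta)^{1-\theta}} .
\end{equation}
An extremal function exists if and only if this supremum is attained. The extremals are the non-zero multiples of the functions $G_{\lambda_*}$, where $\lambda_*$ is a point of maximum.
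\end{theorem}

\begin{proof}
For $u\ne0$ and $\lambda>0$ put
\[
Q(u,\lambda)=\frac{S\lambda^\theta|u(\xi)|^2}{\|u\|_A^2+\lambda\|u\|_B^2}.
\]
For $a,b>0$ the weighted inequality of the means gives $a+\lambda b\ge S\lambda^\theta b^\theta a^{1-\theta}$, with equality when $(1-\theta)\lambda b=\theta a$. By this and Lemma~\ref{L:CS},
\[
\max_\lambda Q(u,\lambda)=\frac{|u(\xi)|^2}{\|u\|_B^{2\theta}\|u\|_A^{2(1-\theta)}},
\qquad
\max_u Q(u,\lambda)=S\lambda^\theta f(\lambda).
\]
Hence both sides of \eqref{K} equal $\sup Q$, and we already know that $K(\xi)$ is finite. Since the two partial maxima are attained, $u$ is an extremal if and only if $Q(u,\lambda_*)=\sup Q$ for some $\lambda_*$. By Lemma~\ref{L:CS}, this means that $u$ is a multiple of $G_{\lambda_*}$ and that $\lambda_*$ maximizes $\lambda^\theta f(\lambda)$.
\end{proof}

\begin{remark}\label{R:dual}
The factor $(\lambda+D)^2$ has a simple origin. In the variable $t=1/(\lambda+D)$ the right-hand side of \eqref{upper} is
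\[
\sum\frac{c_j^2}{1+t(\mu_j-D)} .
\]
This is a Lagrange dual function for \eqref{max}. It is convex in $t$, and its derivative is $-\Phi_D$. In this language the exceptional points correspond to the ``hard case'' of the trust region problem \cite{MS,More}. The remedy used below, adding a first eigenfunction, is the standard one there.
\end{remark}

\subsection{Exceptional points}

Suppose now that $c_j=0$ whenever $\mu_j=\lambda_0$. We omit these terms from all the series. Then $G_\lambda$, $f$, $\DD$ and $\Phi_D$ are defined and continuous on $[-\lambda_0,\infty)$. Put
\[
G=G_{-\lambda_0},\qquad D_*=\DD(-\lambda_0).
\]
The function $G$ is non-zero and orthogonal to $E$ in both scalar products, so $D_*>\lambda_0$.

\begin{theorem}\label{T:exc}
Let $\xi$ be exceptional. Then $\DD$ is an increasing bijection of $[-\lambda_0,\infty)$ onto $[D_*,\infty)$, and the conclusions of Theorem~\ref{T:main} hold for $D>D_*$. For $\lambda_0\le D\le D_*$ we have
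\[
\V(\xi,D)=(D-\lambda_0)f(-\lambda_0)=\inf_{\lambda>-\lambda_0}(\lambda+D)f(\lambda),
\]
and the maximizers in \eqref{max} are exactly the functions
\begin{equation}\label{hard}
\alpha\frac{G}{\|G\|_B}+\psi,\qquad
\alpha^2=\frac{D-\lambda_0}{D_*-\lambda_0},\quad \psi\in E,\quad \|\psi\|_B^2=1-\alpha^2 .
\end{equation}
\end{theorem}

\begin{proof}
The only change in the proof of Lemma~\ref{L:key} is that $\Phi_D$ now starts from a finite value at $-\lambda_0$, which has the sign of $D_*-D$. This gives the assertion about $\DD$. For $D>D_*$ the proof of Theorem~\ref{T:main} then applies unchanged.

Let $D\le D_*$ and let $u$ be admissible. The Cauchy--Schwarz inequality over the indices with $\mu_j>\lambda_0$ gives
\[
|u(\xi)|^2\le f(-\lambda_0)\sum(\mu_j-\lambda_0)u_j^2=(D-\lambda_0)f(-\lambda_0),
\]
with equality exactly when $u=\alpha G/\|G\|_B+\psi$ for some $\alpha\in\mathbb R$ and $\psi\in E$. For such $u$ the constraints are
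\[
\alpha^2+\|\psi\|_B^2=1,\qquad D_*\alpha^2+\lambda_0\|\psi\|_B^2=D .
\]
They are equivalent to \eqref{hard}, and they can be satisfied because $\lambda_0\le D\le D_*$. The formula with the infimum follows from \eqref{upper} and the continuity of $f$ at $-\lambda_0$.
\end{proof}

For $\lambda_0<D<D_*$ both summands in \eqref{hard} are non-zero. In this range the maximizer is not unique even up to sign, and it is not a multiple of any $G_\lambda$. Thus the regularity of $\xi$ is necessary, as well as sufficient, for the conclusion of Theorem~\ref{T:main} to hold for all $D$.

\subsection{Generalizations}

Apart from the finiteness of $K(\xi)$, the proofs use only \eqref{coord}, \eqref{sums} and $\mu_j\to\infty$. They apply without change to fractional powers and other pseudo-differential operators, to boundary value problems, and to subspaces of symmetric functions, whenever these conditions hold. The proof of the equality in \eqref{K} does not use discreteness of the spectrum at all. It is valid on a non-compact manifold as soon as \eqref{green} is solvable for $\lambda>0$, although both sides may then be infinite.

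\section{Part II. Examples and applications}

\subsection{Manifolds without boundary}

Suppose that a transitive group of isometries commutes with $A$ and $B$. Then $E$ is invariant under the group, and a non-zero element of $E$ can be moved so that it does not vanish at $\xi$. Hence every point is regular, and Theorem~\ref{T:main} applies to all the examples on tori and spheres in \cite{IZ}.

Without symmetry, exceptional points occur already on the circle $\mathbb R/2\pi\mathbb Z$. Let $B=I$ and
\[
A=\Bigl(\frac{d^2}{dx^2}+1\Bigr)^2+L^*L+I,\qquad Lu=u'\sin x-u\cos x .
\]
All the assumptions hold, with $n=1$, $l=0$, $m=2$ and $\ker A=\{0\}$. We have
\[
\|u\|_A^2=\|u''+u\|^2+\|Lu\|^2+\|u\|^2,\qquad L(a\sin x+b\cos x)=-b .
\]
So $\lambda_0=1$ and $E$ is spanned by $\sin x$. The point $\xi=0$ is exceptional, and Theorem~\ref{T:exc} shows that \cite[Theorem 2.3]{IZ} cannot hold there in its original form.

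\subsection{Manifolds with boundary}

For the Dirichlet problem on an interval, treated in \cite{IZ}, the first eigenfunction is positive and all interior points are regular. The Neumann problem behaves differently.

Consider $u\in H^1(0,\pi)$ with zero mean, and let $\|u\|_A=\|u'\|$, $\|u\|_B=\|u\|$. Then $e_j=\sqrt{2/\pi}\cos jx$ and $\mu_j=j^2$. At $\xi=\pi/2$ we have $c_j^2=2/\pi$ for even $j$ and $c_j=0$ for odd $j$. Thus \eqref{sums} holds and $\xi$ is exceptional. The solution of $-G''-G=\delta_{\pi/2}-1/\pi$ that satisfies the Neumann conditions and is orthogonal to $\cos x$ is
\[
G(x)=\frac1\pi-\frac{|\cos x|}2,\qquad\text{so that}\qquad
f(-1)=\frac1\pi,\quad \|G\|^2=\frac{\pi^2-8}{8\pi}.
\]
Since $\|G'\|^2-\|G\|^2=f(-1)$, we get $D_*=\pi^2/(\pi^2-8)=5.27\dots$, and Theorem~\ref{T:exc} gives
\[
\V(\pi/2,D)=\frac{D-1}{\pi},\qquad 1\le D\le\frac{\pi^2}{\pi^2-8}.
\]
The maximizers are the admissible linear combinations of $2/\pi-|\cos x|$ and $\cos x$.

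Finally, for $\lambda>0$,
\[
\sqrt\lambda\,f(\lambda)=\frac2\pi\sum_{k=1}^\infty\frac{\sqrt\lambda}{4k^2+\lambda}
=\frac12\Bigl(\coth y-\frac1y\Bigr),\qquad y=\frac{\pi\sqrt\lambda}2 .
\]
The supremum of this function is $1/2$ and is not attained. By Theorem~\ref{T:K}, the inequality $|u(\pi/2)|^2\le\|u\|\|u'\|$ is sharp and has no extremals.

\end{document}
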